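\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,centering]{geometry}
\usepackage[colorlinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\def\<{\langle}
\def\>{\rangle}
\def\d{{\rm d}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Xc}{\mathcal{X}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\bxi}{\boldsymbol{\xi}}

\begin{document}
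\title{Preventing Blow-up in 3D Fluids via Pseudo-Transport Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the 3D Euler and Navier--Stokes (NS) equations with the pseudo-transport noise of Jiao and Romito, a linear Stratonovich noise of order $1+2a$. We prove that one fixed noise of arbitrarily small intensity prevents blow-up almost surely, for all initial data. For the NS equations with $\frac14\le a<\frac12$, eight vector fields suffice. For the Euler equations, and for all viscosities at once, the result holds for $\frac16\le a<1$, and for $a\ge1$ under an upper bound on the regularity index. This goes below the Lions threshold $a=\frac14$ of the scaling limit. We also obtain unique global solutions with high probability for every $a\ge-1$. Pathwise uniqueness for the Euler equations with $a>0$ was open.
\end{abstract}
\maketitle
\tableofcontents

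\section{Introduction}

This paper concerns the stochastic fluid equation
\begin{equation}\label{fluid}
\d u+\Pi(u\cdot\nabla u)\,\d t=\kappa\Delta u\,\d t+\sum_\sigma\Lc_\sigma u\circ\d W^\sigma,\qquad u(0)=u_0,
\end{equation}
on $\Tb^3$. Here $\Pi$ is the Leray projection, $\kappa>0$ gives the NS equations and $\kappa=0$ the Euler equations. The sum runs over a finite or countable family of smooth, divergence-free, mean-zero vector fields $\sigma$, and the $W^\sigma$ are independent Brownian motions. The operators
\begin{equation}\label{Lk}
\Lc_\sigma u=(-\Delta)^{-b}\Pi\big(\sigma\cdot\nabla(-\Delta)^{a+b}u\big),\qquad a,b\in\R,
\end{equation}
define the \emph{pseudo-transport noise} of Jiao and Romito \cite{JR26}.\footnote{The introduction of \cite{JR26} prints the outer factor as $(-\Delta)^b$. The body of that paper uses $(-\Delta)^{-b}$, as we do.} As there, a family belongs to $\Sc^\nu$ if
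\[
\sum_\sigma\|(-\Delta)^{a/2}\sigma\|_{L^\infty}^2\le\nu .
\]
The operator $\Lc_\sigma$ has order $1+2a$ and is skew-symmetric in $H^n$, where $n=2b+a$. As in \cite[Theorem 1.1]{JR26}, we assume throughout that
\[
n=2b+a>\tfrac52 .
\]

\subsection{Background}
For a deterministic fluid with dissipation $(-\Delta)^\alpha$, the energy inequality yields global regularity when $\alpha\ge\frac54$ \cite{Lio69}. Below this exponent the energy is supercritical, and one may ask whether noise can supply the missing control.

Strong linear multiplicative noise gives global Euler solutions with high probability \cite{GV14}, and suitable superlinear noise gives them almost surely \cite{Bag23}. For transport noise, Flandoli and Luo \cite{FL21} used the scaling limit of Galeati \cite{Gal20} to prove global regularity with high probability for the NS equations in vorticity form. Agresti treated the velocity form, first with small hyperviscosity \cite{Agr24} and then without it \cite{Agr26}; see also \cite{ABL26}. In these results on linear noise, the noise is chosen after a ball of initial data and an admissible failure probability have been fixed.

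The work closest to ours is \cite{JR26}. There the scaling limit of \eqref{Lk} is shown to produce the dissipation $(-\Delta)^{1+a}$. Given a ball in $H^n$ and $\epsilon>0$, the authors find a finite family in $\Sc^\nu$ such that, with probability at least $1-\epsilon$, a unique strong solution exists
\begin{itemize}
\item for the NS equations, for all times, if $\frac14\le a<\frac12$ and $\nu>0$ is arbitrary;
\item for the Euler equations, up to a prescribed finite time, if $-1\le a\le0$ and $\nu$ is large.
\end{itemize}
Their energy estimates lose $2a$ derivatives in every Sobolev norm except $H^n$. For the Euler equations with $a>0$, and the NS equations with $a>\frac12$, they therefore obtain only probabilistically weak solutions on finite intervals, and leave pathwise uniqueness open \cite[Remark 3.10 and Section 4]{JR26}. For a local theory of pseudo-differential noise without such a loss, see \cite{KTW26}.

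Besides the scaling limit, we borrow two ideas. The first is that a formally conservative noise can dissipate. It appears for dyadic models in \cite{BFM11}, and for rough Kraichnan noise in \cite{CM26,GGM24,Row25,LT26}. In particular, the use of the gain in a weaker norm to prove uniqueness is due to Coghi and Maurelli \cite{CM26}. The second is the correction of an energy by a cubic term, as in the methods of normal forms \cite{Sha85,HITW15} and of perturbed test functions \cite{PSV77}. Regularization by random phases is studied for dispersive equations in \cite{CGLLO}.

\subsection{Main results}
Our first theorem needs no ball of data and no exceptional event of positive probability.

\begin{theorem}[Informal version of Theorems \ref{thm-NS} and \ref{thm-Euler}]\label{intro-1}
Let $\nu>0$ be arbitrary.
\begin{itemize}
\item[(1)] \emph{NS equations} ($\kappa>0$). Let $\frac14\le a<\frac12$. There is a family in $\Sc^\nu$, made of eight vector fields, such that for every $u_0\in H^n$ equation \eqref{fluid} has a unique strong solution, and this solution is almost surely global.
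\item[(2)] \emph{Euler and NS equations} ($\kappa\ge0$). Let $a\ge\frac16$, and assume $n<2a+\frac32$ if $a\ge1$. There is one family in $\Sc^\nu$ for which the same conclusion holds for every $\kappa\ge0$ and every $u_0\in H^n$. It can be taken finite if $a\ge\frac58$ and $n<2a+\frac32$.
\end{itemize}
\end{theorem}

If a small failure probability is allowed, we can treat every $a\ge-1$ and every $n>\frac52$ on the whole time axis.

\begin{theorem}[Informal version of Theorem \ref{thm-hp}]\label{intro-2}
Let $a\ge-1$, $R>0$ and $\epsilon\in(0,1)$. There are $\nu>0$ and a family in $\Sc^\nu$, finite if $a\ge0$, with the following property. For every $\kappa\ge0$ and $\|u_0\|_{H^n}\le R$, equation \eqref{fluid} has a unique strong solution, which exists on $[0,\infty)$ with probability at least $1-\epsilon$. If $a\ge\frac14$, then $\nu>0$ may be prescribed arbitrarily.
\end{theorem}

The proofs rest on two observations. First, the term responsible for the loss of derivatives has a sign. The noise moves the $H^n$ energy between Fourier modes as a Markov chain would. For a suitable finite family, $|\xi|^{-2s}$ is strictly superharmonic at infinity when $0<s<2a+\frac32$. In $H^{n-s}$ the noise then acts like the dissipation $(-\Delta)^{2a}$. This yields pathwise uniqueness, and a weight that is superharmonic everywhere yields Theorem \ref{intro-2}.

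Second, the noise damps the correlation of a triad $\xi_1+\xi_2+\xi_3=0$ at a rate comparable to $|\sum_i|\xi_i|^{2a}\xi_i|^2$. For a typical triad of size $K$ this is $K^{2+4a}$, although it vanishes on equilateral triads. We exploit this by a cubic correction of the enstrophy, which replaces vortex stretching by a quartic term. A dissipation $(-\Delta)^\alpha$ controls that term when
\[
2\alpha+4a\ge3 .
\]
For $\alpha=1$ this reads $a\ge\frac14$. For the Euler equations we take a lacunary noise and apply the scaling limit to its tail only. The tail supplies $\alpha=1+a$, while the lower modes continue to damp triads. The condition becomes $a\ge\frac16$.

Some questions remain. Comparing $K^{2+4a}$ with $K^{5/2}$, the fastest nonlinear rate allowed by the energy, suggests that the true threshold for weak noise is $a=\frac18$. We do not reach it, and the range $\frac18<a<\frac16$ is open. We do not know whether the countable families, or the bound $n<2a+\frac32$ for $a\ge1$, can be avoided. We also do not address the results of \cite{JR26} for the NS equations with $n\le\frac52$.

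\subsection{Organization and notation}
Section \ref{sec-noise} contains the estimates on the noise and the local theory. Sections \ref{sec-NS} and \ref{sec-Euler} prove the two parts of Theorem \ref{intro-1}, and Section \ref{sec-hp} proves Theorem \ref{intro-2}. The appendices contain deterministic estimates and the construction of local solutions.

We take $\Tb^3=(\R/2\pi\Z)^3$ with normalized measure and write $u=\sum_{\xi\in\Z_0^3}\hat u(\xi)e^{i\xi\cdot x}$, where $\Z_0^3=\Z^3\setminus\{0\}$. The space $H^m$ consists of real, divergence-free, mean-zero fields. Its norm is given by $\|u\|_m^2=\sum|\xi|^{2m}|\hat u(\xi)|^2$ and its scalar product is $\<\cdot,\cdot\>_m$. We put $\Lambda=(-\Delta)^{1/2}$ and $B(u,u')=\Pi(u\cdot\nabla u')$, and $P_\xi$ is the orthogonal projection onto $\xi^\perp$. We fix
\[
\max\{\tfrac52,n-\tfrac12\}<r<n,\qquad s_*=1+2\max\{a,0\}.
\]
Constants may always depend on $a,b,r$, and $f\sim g$ means $f\lesssim g\lesssim f$.

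The letter $M$ denotes a continuous local martingale, which may change from line to line. An inequality between stochastic differentials means that the two sides differ by the differential of a continuous nondecreasing process. If $X,Y,f\ge0$ and $\d X+Y\d t\le fX\,\d t+\d M$, then
\begin{equation}\label{gronwall}
e^{-\int_0^tf}X(t)+\int_0^te^{-\int_0^{t'}f}\,Y(t')\,\d t'\quad\text{is a nonnegative local supermartingale.}
\end{equation}
By the maximal inequality, $\sup X+\int Y$ is then bounded in probability on each event $\{\int f\le A\}$, in terms of $A$ and $X(0)$ only.

\section{Weighted estimates for pseudo-transport noise}\label{sec-noise}

A \emph{spectrum} is an even function $q:\Z_0^3\to[0,\infty)$ with $|q|:=\sum_kq_k|k|^{2a}<\infty$. It is \emph{finite} if its support is finite. The noise with spectrum $q$ is given by the fields
\[
\sqrt{2q_k}\,\ee\cos(k\cdot x),\qquad\sqrt{2q_k}\,\ee\sin(k\cdot x),
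\]
where $\{k,-k\}$ runs over the pairs in the support of $q$ and $\ee$ over an orthonormal basis of $k^\perp$. This family belongs to $\Sc^{4|q|}$. Set $\Theta(\xi,\xi)=0$ and, for $k=\eta-\xi\ne0$,
\[
\Theta(\xi,\eta)=q_k|P_k\xi|^2|\xi|^{2a}|\eta|^{2a}.
\]
Since $P_k\xi=P_k\eta$, the function $\Theta$ is symmetric. Moreover, $\max\{|\xi|,|\eta|\}$ lies between $|k|/2$ and $2|k|\min\{|\xi|,|\eta|\}$, so
\begin{equation}\label{rate}
\Theta(\xi,\eta)\lesssim q_k|k|^{2a}\min\{|\xi|,|\eta|\}^{2s_*}.
\end{equation}
For a bounded weight $w$ on $\Z_0^3$, define symmetric operators on $\xi^\perp$ by
\[
\Gamma(\xi)=\sum_\eta\Theta(\xi,\eta)P_\xi P_\eta,\qquad
Gw(\xi)=\sum_\eta\Theta(\xi,\eta)\big(w(\eta)-w(\xi)\big)P_\xi P_\eta .
\]
Inequalities involving them are meant in the sense of quadratic forms on $\xi^\perp$.

We have $\Lambda^n\Lc_\sigma\Lambda^{-n}=\Lambda^a\Pi(\sigma\cdot\nabla)\Lambda^a$. Adding the contributions of the cosine and the sine, we find that $\sum_\sigma\Lc_\sigma^2$ is the Fourier multiplier $-\Gamma$, and that
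\begin{equation}\label{QV}
\sum_\sigma|\eta|^{2n}|\widehat{\Lc_\sigma u}(\eta)|^2=\sum_\xi\Theta(\xi,\eta)|\xi|^{2n}|P_\eta\hat u(\xi)|^2 .
\end{equation}
We interpret \eqref{fluid} through its It\^o form, which is the case $\mu=0$ of
\begin{equation}\label{ito}
\d u+\big(B(u,u)+\Dc u+\tfrac12\Gamma u\big)\d t=\sum_\sigma\Lc_\sigma u\,\d W^\sigma,\qquad
\Dc=\kappa\Lambda^2+\mu\Lambda^{2+2a}.
\end{equation}
The case $\mu>0$ will arise in the scaling limit.

\begin{definition}
Fix a filtered probability space satisfying the usual conditions and carrying the $W^\sigma$. A \emph{strong solution} of \eqref{ito} is a pair $(u,\tau)$, where $\tau$ is the increasing limit of bounded stopping times $\tau_l$, such that the following holds. Each $u(\cdot\wedge\tau_l)$ is adapted, continuous in $H^r$ and bounded in $H^n$ by a deterministic constant. Each Fourier coefficient satisfies \eqref{ito} on $[0,\tau_l]$. The solution is \emph{global} on the event $\{\tau=\infty\}$.
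\end{definition}

For a scalar or operator-valued weight $w$, put
\[
\Ec_w(u)=\sum_\xi|\xi|^{2n}\big\<w(\xi)\hat u(\xi),\hat u(\xi)\big\>,
\]
and let $(\cdot,\cdot)_w$ be the associated bilinear form. Apply It\^o's formula to each $|\hat u(\xi)|^2$, use \eqref{QV} and sum. This gives
\begin{equation}\label{balance}
\d\Ec_w(u)=\big[\Ec_{Gw-2\Dc w}(u)-2(B(u,u),u)_w\big]\d t+\d M .
\end{equation}
All the series converge absolutely if $0\le w\lesssim|\xi|^{-1}$ and
\begin{equation}\label{abs}
\sum_\xi\Big[\Dc(\xi)w(\xi)+\sum_\eta\Theta(\xi,\eta)\big(w(\xi)+w(\eta)\big)\Big]|\xi|^{2n}|\hat u(\xi)|^2
\end{equation}
is locally integrable in time. By \eqref{rate} this is automatic when $w\lesssim|\xi|^{-2s_*}$, and in that case $M(\cdot\wedge\tau_l)$ is a square-integrable martingale. The same computation applies to the difference of two solutions.

\subsection{Dissipative weights}
For an integer $N\ge1$ let $\mathcal A_N=\{k\in\Z_0^3:N\le|k|\le2N\}$, and define
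\[
q^N_k=\frac{|k|^{-2a}}{\#\mathcal A_N}\mathbf 1_{\mathcal A_N}(k),\qquad
m_N(\xi)=|\xi|^{2+2a}\big(1+|\xi|/N\big)^{2a-2}.
\]
Then $|q^N|=1$. We write $\Gamma^N,G^N$ for the corresponding operators, and $\vartheta$ for the angle between $k$ and $\xi$. For a real unit vector $z\perp\xi$,
\begin{equation}\label{leray}
|P_{\xi+k}z|^2=1-\frac{(z\cdot k)^2}{|\xi+k|^2}.
\end{equation}
The limit in the next lemma is the scaling limit of the corrector found in \cite{JR26}.

\begin{lemma}\label{lem-Gamma}
Uniformly in $N$ and $\xi$, we have $\Gamma^N(\xi)\gtrsim|\xi|^{2+2a}(1+|\xi|/N)^{2a}$. For fixed $\xi$, $\Gamma^N(\xi)\to\frac25|\xi|^{2+2a}$ as $N\to\infty$.
\end{lemma}
\begin{proof}
The quantity $|\xi|^{-2-2a}\<\Gamma^N(\xi)z,z\>$ is the average over $\mathcal A_N$ of
\[
(|\xi+k|/|k|)^{2a}\sin^2\vartheta\,|P_{\xi+k}z|^2 .
\]
If $k\cdot\xi\ge0$, then $|\xi+k|\ge|k|$ and $|\xi+k|\sim|\xi|+N$. For such $k$ this expression is bounded below by a multiple of
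\[
(1+|\xi|/N)^{2a}\sin^2\vartheta\,\big(1-(z\cdot k)^2/|k|^2\big).
\]
The product of the last two factors is even in $k$. By cubic symmetry its average is at least $1-\frac13-\frac13$, which proves the lower bound. The limit is the mean of the same product over the sphere, namely $\frac23-\frac4{15}=\frac25$.
\end{proof}

Let $q$ be supported in $\{|k|\le2N\}$, and let $w=(\lambda^2+|\xi|^2)^{-s}$ with $\lambda\ge0$ and $s>0$. Put $y=|\xi|^2/(\lambda^2+|\xi|^2)\in(0,1]$. For $|\xi|\ge4N$, Taylor's formula and \eqref{leray} give
\begin{align*}
\Theta(\xi,\xi+k)|P_{\xi+k}z|^2&=q_k|\xi|^{2+4a}\sin^2\vartheta\Big(1+2a\frac{\xi\cdot k}{|\xi|^2}+O\Big(\frac{|k|^2}{|\xi|^2}\Big)\Big),\\
\frac{w(\xi+k)}{w(\xi)}-1&=-\frac{sy}{|\xi|^2}\Big(2\xi\cdot k+|k|^2-2(s+1)y|k|^2\cos^2\vartheta+O\Big(\frac{|k|^3}{|\xi|}\Big)\Big).
\end{align*}
The terms odd in $k$ cancel in the sum. Hence, uniformly in $\lambda$,
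\begin{equation}\label{taylor}
\frac{Gw(\xi)}{w(\xi)}=-sy|\xi|^{4a}\sum_kq_k|k|^2\Big[\sin^2\vartheta\big(1+(4a-2(s+1)y)\cos^2\vartheta\big)+O\Big(\frac N{|\xi|}\Big)\Big].
\end{equation}
In particular, for every finite spectrum and every $s>0$,
\begin{equation}\label{comm}
Gw\le C_{q,s}|\xi|^{4a}w\quad\text{on }\Z_0^3,\qquad w=|\xi|^{-2s}.
\end{equation}

\begin{lemma}\label{lem-shell}
Let $s>0$ and $w=|\xi|^{-2s}$. With constants $c,C>0$ independent of $N$,
\[
G^Nw(\xi)\le\begin{cases}
-c|\xi|^{2+2a}w(\xi),&|\xi|\le N/4,\\[2pt]
CN^{-3}\sum_{|\eta|\le6N}|\eta|^{2+2a-2s},&N/4<|\xi|<4N,\\[2pt]
Cm_N(\xi)w(\xi),&|\xi|\ge4N.
\end{cases}
\]
\end{lemma}
\begin{proof}
In the first case $|\xi+k|\ge3|\xi|$ for $k\in\mathcal A_N$. Thus $G^Nw\le-(1-3^{-2s})w\Gamma^N$, and Lemma \ref{lem-Gamma} applies. In the second case, drop the negative terms and use $\Theta(\xi,\eta)\lesssim N^{-3}|\eta|^{2+2a}$. The third case follows from \eqref{taylor}.
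\end{proof}

\begin{lemma}\label{lem-super}
Let $a\ge0$ and $0<s<2a+\frac32$. There are $N_0,\lambda_0,c>0$ such that, for all $N\ge N_0$:
\begin{itemize}
\item[(1)] $w=(1+|\xi|^2/(\lambda_0N)^2)^{-s}$ satisfies $G^Nw\le-c\,m_Nw$ on $\Z_0^3$;
\item[(2)] $w=|\xi|^{-2s}$ satisfies $G^Nw\le-c\,m_Nw$ for $|\xi|\ge\lambda_0N$.
\end{itemize}
\end{lemma}
\begin{proof}
The mean over the sphere of the main term in the bracket of \eqref{taylor} is
\[
\tfrac23+\tfrac2{15}\big(4a-2(s+1)y\big)\ge\tfrac2{15}(3+4a-2s)>0 .
\]
The sum over $\mathcal A_N$ is a Riemann sum, and it converges uniformly in $y$ and $\xi/|\xi|$. So there are $N_0$ and $\lambda_1\ge4$, independent of $\lambda$, such that
\[
G^Nw\le-c\,y\,m_Nw\qquad\text{for }N\ge N_0,\ |\xi|\ge\lambda_1N .
\]
For any fixed $\lambda_0\ge\lambda_1$, this proves (2), and (1) in the region $|\xi|\ge\lambda_1N$.

Choose $\lambda_0$ so large that the weight in (1) satisfies $\nabla^2w\le-s(\lambda_0N)^{-2}$ on the ball of radius $(\lambda_1+2)N$. Let $|\xi|<\lambda_1N$ and $k\in\mathcal A_N$. Put
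\[
w_\pm=w(\xi\pm k),\qquad g_\pm=\Theta(\xi,\xi\pm k)|P_{\xi\pm k}z|^2 .
\]
By \eqref{leray} and $a\ge0$, the numbers $g_\pm$ are ordered in the same way as $|\xi\pm k|$. Hence $(g_+-g_-)(w_+-w_-)\le0$, and
\[
\sum_\pm g_\pm\big(w_\pm-w(\xi)\big)\le\frac{g_++g_-}2\big(w_++w_--2w(\xi)\big)\le-\frac s{2\lambda_0^2}(g_++g_-).
\]
Summing over the pairs $\pm k$ gives $G^Nw\le-s\Gamma^N/(2\lambda_0^2)$. Lemma \ref{lem-Gamma} completes the proof.
\end{proof}

Given $\delta\in(0,1)$ and positive integers with $N_{j+1}\ge4N_j$, we call
\begin{equation}\label{lacunary}
q=\sum_{j\ge1}\delta(1-\delta)^{j-1}q^{N_j}
\end{equation}
a \emph{lacunary spectrum}. It satisfies $|q|=1$.

\begin{lemma}\label{lem-lac}
Let $-1\le a<1$, $0<s<a+\frac52$ and $\theta>0$. If $\delta$ is small enough, then for every choice of $(N_j)$ the weight $w=|\xi|^{-2s}$ satisfies
\[
Gw\le-c|\xi|^{2+2a-2\theta}w\quad\text{on }\Z_0^3 .
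\]
\end{lemma}
\begin{proof}
Since $2+2a-2s>-3$, Lemma \ref{lem-shell} gives
\[
G^Nw\lesssim(N/|\xi|)^{2-2a}|\xi|^{2+2a}w\qquad\text{whenever }|\xi|>N/4 .
\]
Let $j$ be the least index with $N_j\ge4|\xi|$. The shells $i\ge j$ have total mass $(1-\delta)^{j-1}$ and fall under the first case of Lemma \ref{lem-shell}. For $i<j$ we have $N_i\le4^{2+i-j}|\xi|$. Therefore
\[
Gw(\xi)\le(1-\delta)^{j-1}\Big[-c+C\delta\sum_{l\ge1}\Big(\frac{4^{2a-2}}{1-\delta}\Big)^l\Big]|\xi|^{2+2a}w(\xi).
\]
For small $\delta$ the bracket is at most $-c/2$, and $1-\delta\ge4^{-2\theta}$. Since $4^{j-1}\le16|\xi|$, we have $(1-\delta)^{j-1}\ge(16|\xi|)^{-2\theta}$.
\end{proof}

\subsection{Local well-posedness}
Consider the condition
\begin{equation}\label{U}
Gw-2\Dc w\le\big(C-c|\xi|^{4a}\big)w\qquad\text{for }w=|\xi|^{-2s_*}\text{ and some }c,C>0 .
\end{equation}
It holds in each of the following cases, for every $\nu>0$.
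\begin{itemize}
\item[(i)] $a\ge0$ and $q=\nu q^N$ with $N$ large. Use Lemma \ref{lem-super} with $s=s_*$.
\item[(ii)] $-1\le a<1$ and $q$ is $\nu$ times a lacunary spectrum with $\delta$ small. Use Lemma \ref{lem-lac} with $s=s_*$ and $\theta=1-a$.
\item[(iii)] $q$ is finite and $\Dc(\xi)\gtrsim|\xi|^{2\alpha}$ for some $\alpha>2a$. Use \eqref{comm}.
\end{itemize}
In cases (i) and (ii), the same lemmas provide a weight $w_*$ with
\begin{equation}\label{wstar}
w_*\sim|\xi|^{-2s_*},\qquad Gw_*\le0 .
\end{equation}

\begin{proposition}\label{prop-local}
Assume \eqref{U}. For each $u_0\in H^n$, equation \eqref{ito} has a strong solution $(u,\tau)$ of which every other strong solution is a restriction. On $\{\tau<\infty\}$, the norm $\|u\|_n$ is unbounded on $[0,\tau)$. With $C_0$ depending only on $n$ and $r$,
\begin{equation}\label{top}
\|u(t)\|_n\le\|u_0\|_ne^{C_0I(t)},\qquad I(t):=\int_0^t\|u\|_r\,\d t',\qquad t<\tau .
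\end{equation}
In particular $I(\tau)=\infty$ on $\{\tau<\infty\}$.

If $\Dc(\xi)\ge\mu_0|\xi|^{2\alpha}$ with $\alpha\ge1$ and $\mu_0>0$, then also $u\in L^2_{\rm loc}([0,\tau);H^{n+\alpha})$ and
\begin{equation}\label{top2}
\|u(t)\|_n\le\|u_0\|_n\exp\Big(C_{\mu_0}\int_0^t\|u\|_1^4\,\d t'\Big).
\end{equation}
\end{proposition}

The proof is in Appendix \ref{app-local}. From now on, $(u,\tau)$ denotes this maximal solution. The next lemma extends \eqref{balance}, as an inequality, to weights that decay too slowly for \eqref{abs}.

\begin{lemma}\label{lem-slow}
Assume \eqref{U} and \eqref{wstar}. Let $0<w\lesssim|\xi|^{-1}$ and $Gw\le w^+-w^-$, where $w^\pm\ge0$ are scalar weights and $\E\int_0^{\tau_l}\Ec_{w^+}(u)\,\d t<\infty$ for all $l$. Then $\E\int_0^{\tau_l}\Ec_{w^-}(u)\,\d t<\infty$ for all $l$, and
\[
\d\Ec_w(u)+\Ec_{w^-}(u)\,\d t\le\big[\Ec_{w^+}(u)-2(B(u,u),u)_w\big]\d t+\d M .
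\]
\end{lemma}
\begin{proof}
Let $w_j=\min\{w,jw_*\}$ and $S_j=\{w\le jw_*\}$. By the definition of $G$, we have $Gw_j\le Gw$ on $S_j$, and $Gw_j\le jGw_*\le0$ off $S_j$. Identity \eqref{balance} applies to $w_j$. It shows that
\[
\Ec_{w_j}(u(t))+\int_0^t\big[\Ec_{w^-\mathbf 1_{S_j}}(u)-\Ec_{w^+}(u)+2(B(u,u),u)_{w_j}\big]\d t',
\]
stopped at $\tau_l$, is a supermartingale.

Let $j\to\infty$. The term with $w^-$ increases. The other terms converge in $L^1$ by dominated convergence, since $u$ is bounded in $H^n$ and $B(u,u)$ in $H^{n-1}$. Thus the $w^-$ term is integrable, and the limit is a continuous supermartingale. Its Doob--Meyer decomposition gives the claim.
\end{proof}

\section{No blow-up for NS equations}\label{sec-NS}

The main result of this section imposes no condition on the size of the noise, the data or the viscosity.

\begin{theorem}\label{thm-NS}
Let $\frac14\le a<\frac12$ and $\kappa>0$. Let $q$ be any finite spectrum whose support contains two non-parallel vectors. For every $u_0\in H^n$, equation \eqref{fluid} has a unique maximal strong solution, and $\tau=\infty$ almost surely.
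\end{theorem}

Two pairs $\pm k$ give eight vector fields, so this contains Theorem \ref{intro-1}(1). We prove a more general statement, which is needed again in Section \ref{sec-Euler}.

\begin{proposition}\label{prop-diss}
Let $q$ be as in Theorem \ref{thm-NS}. Assume that, for some $\mu_0>0$,
\[
\mu_0|\xi|^{2\alpha}\le\Dc(\xi)\le\mu_0^{-1}|\xi|^{2\alpha},\qquad a\ge\tfrac16,\quad\alpha\ge1,\quad\alpha>2a,\quad2\alpha+4a\ge3 .
\]
Then every maximal solution of \eqref{ito} is almost surely global. Given $R,T,\epsilon>0$, there is $A=A(R,T,\epsilon,q,\alpha,\mu_0)$ such that
\[
\Pb\Big(\sup_{t\le T}\|u(t)\|_n>A\Big)\le\epsilon\qquad\text{whenever }\|u_0\|_n\le R .
\]
\end{proposition}

In this section, constants may depend on $q,\alpha,\mu_0$.

\subsection{A cubic correction of the enstrophy}

\begin{lemma}\label{lem-cubic}
Under the assumptions of Proposition \ref{prop-diss}, suppose $\alpha<\frac54$. There is a real cubic form $F$ such that
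\[
|F(u)|\lesssim\|u\|_0\|u\|_{23/24}^2
\]
and, along every strong solution,
\begin{gather*}
\d F(u)=\big[2\<B(u,u),u\>_1+\mathcal R\big]\d t+\d M,\\
|\mathcal R|\lesssim\|u\|_0\big(\|u\|_{\alpha+23/24}^2+\|u\|_1\|u\|_\alpha\|u\|_{1+\alpha}\big).
\end{gather*}
\end{lemma}

\begin{proof}
Let $\Hc=\{\bxi=(\xi_1,\xi_2,\xi_3)\in\R^9:\xi_1+\xi_2+\xi_3=0\}$. On $\Hc$ put
\begin{equation}\label{Kh}
K=|\bxi|,\qquad L=\min_i|\xi_i|,\qquad h=\min\big\{L,\ \max_i|\xi_i|-L\big\}.
\end{equation}
The two longest $\xi_i$ have length $\sim K$. We write $\hat u_i=\hat u(\xi_i)$, and sums over $\Hc$ run over lattice points.

\textbf{Step 1: the damping rate.} Define
\[
p(\xi)=|\xi|^{2a}\xi,\qquad\Xi=\sum_ip(\xi_i),\qquad\omega=\frac12\sum_kq_k|P_k\Xi|^2 .
\]
The assumption on $q$ gives $\omega\sim|\Xi|^2$. We claim that
\begin{equation}\label{Xi}
|\Xi|\sim K^{2a}h\quad\text{on }\Hc .
\end{equation}
Order the triad so that $|\xi_1|\ge|\xi_2|\ge|\xi_3|$. Then
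\[
\Xi=(|\xi_1|^{2a}-|\xi_2|^{2a})\xi_1-(|\xi_2|^{2a}-|\xi_3|^{2a})\xi_3 .
\]
We have $\xi_1\cdot\xi_3\le0$, because $|\xi_1+\xi_3|\le|\xi_1|$. So the two terms do not cancel. Using $1-x^{2a}\sim1-x$ on $[0,1]$, we get
\[
|\Xi|\sim K^{2a}\big[\,|\xi_1|-|\xi_2|+L(|\xi_2|-L)/K\,\big].
\]
Both summands in the bracket are at most $h$, and their sum is at least $L(|\xi_1|-L)/K\gtrsim h$. This proves \eqref{Xi}.

Where $h>0$, we also have $|\nabla^j\Xi|\lesssim K^{2a}h^{1-j}$ for $j=1,2$. Hence $|\nabla^j\omega|\lesssim\omega h^{-j}$.

\textbf{Step 2: the form $F$.} By \eqref{sym} below,
\[
-2\<B(u,u),u\>_1=\sum_\Hc\Tc(\bxi)[\hat u_1,\hat u_2,\hat u_3],
\]
where
\[
\Tc(\bxi)[z_1,z_2,z_3]=i(z_1\cdot P_{\xi_1}\xi_2)(z_2\cdot z_3)(|\xi_2|^2-|\xi_3|^2).
\]
This symbol satisfies
\begin{equation}\label{T}
|\nabla^j\Tc|\lesssim K^2h^{1-j},\qquad j=0,1,2 .
\end{equation}
Consider $j=0$. If $\xi_1$ is the shortest vector, use $\big||\xi_2|-|\xi_3|\big|\le h$. Otherwise use $|P_{\xi_1}\xi_2|=|P_{\xi_1}\xi_3|\le L$ and $L(\max_i|\xi_i|-L)\le Kh$. For $j=1,2$, use $|\xi_1|\ge h$ and, for $0\le l\le2$,
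\[
|\nabla^l(P_{\xi_1}\xi_2)|\lesssim K|\xi_1|^{-l},\qquad|\nabla^l(|\xi_2|^2-|\xi_3|^2)|\lesssim K|\xi_1|^{1-l}.
\]

Take a smooth $\chi:\R\to[0,1]$ equal to $0$ on $(-\infty,1]$ and to $1$ on $[2,\infty)$. For a large constant $C_*$, define
\[
\Phi=\chi\Big(\frac\omega{C_*K^{1+4a}}\Big)\frac\Tc\omega,\qquad F(u)=\sum_\Hc\Phi(\bxi)[\hat u_1,\hat u_2,\hat u_3].
\]
The form $F$ is real, because $\Phi(-\bxi)=\overline{\Phi(\bxi)}$. On the support of $\Phi$ we have $h^2\gtrsim C_*K$, and hence $h\gtrsim C_*$. By Step 1 and \eqref{T},
\begin{equation}\label{Phi}
|\nabla^j\Phi|\lesssim g\,h^{-j}\quad(j=0,1,2),\qquad g:=K^{2-4a}/h .
\end{equation}
Let $k_0$ be the largest $|k|$ in the support of $q$. Fix $C_*$ so large that $h\ge100k_0$ on the support of $\Phi$. Then shifts of length at most $10k_0$ from this support change $K$ and $h$ by at most a factor $2$.

Since $2-4a\le\frac43$, the bound on $F$ follows from Lemma \ref{lem-count}(2).

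\textbf{Step 3: the action of the noise.} For the complex field $\sigma=\ee\,e^{ik\cdot x}$, the operator $\Lc_\sigma$ moves the mode $\xi$ to $\xi+k$. It multiplies the coefficient by $i(\ee\cdot p(\xi))\mathsf R_k(\xi)$, where
\[
\mathsf R_k(\xi)=\Big(\frac{|\xi|}{|\xi+k|}\Big)^{2b}\big({\rm Id}+P_{\xi+k}-P_\xi\big).
\]
For $|\xi|\ge2k_0$ we have $|\nabla^j(\mathsf R_k-{\rm Id})|\lesssim|\xi|^{-1-j}$.

Extend $\Phi$, $K$ and $h$ to the slab $|\xi_1+\xi_2+\xi_3|\le2k_0$ by composing with the orthogonal projection onto $\Hc$. Near the support of $\Phi$, the upper bounds on $\Xi$ and its derivatives persist.

Consider a cubic form with symbol $\Psi$, summed over $\xi_1+\xi_2+\xi_3=k'$. Its derivative in the direction $\Lc_\sigma u$ is the form summed over $\xi_1+\xi_2+\xi_3=k'-k$ with symbol
\[
\Xc_k\Psi(\bxi)=i\sum_{j=1}^3(\ee\cdot p(\xi_j))\,\Psi(\bxi+k^{(j)})\,\mathsf R_k^{(j)}(\xi_j).
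\]
Here $k^{(j)}$ is the vector $k$ placed in the $j$th slot, and $\mathsf R_k^{(j)}$ acts on the $j$th argument.

Apply It\^o's formula to each monomial of $F$. The resulting series converge absolutely, because $u$ is locally bounded in $H^n$ and all the drift coefficients are $O(K^4)$. The contribution of the noise to the drift, including the term $-\frac12\Gamma u$, has the symbol
\[
\frac12\sum_{k,\ee}q_k\,\Xc_{-k}\Xc_k\Phi .
\]
By \eqref{Phi}, the mean value theorem and $|p(\xi_j)|\lesssim K^{1+2a}$,
\[
\Xc_k\Phi=i(\ee\cdot\Xi)\Phi+\Psi',\qquad|\nabla^j\Psi'|\lesssim gK^{1+2a}h^{-1-j}\quad(j=0,1).
\]
Since $h^2\gtrsim K$, it follows that $|\nabla^j\Xc_k\Phi|\lesssim gK^{2a}h^{1-j}$ for $j=0,1$. Repeating the argument, we obtain
\[
\Xc_{-k}\Xc_k\Phi=-(\ee\cdot\Xi)^2\Phi+O(gK^{1+4a}).
\]
So the symbol of the contribution of the noise is $-\omega\Phi+O(K^3/(1+h))$.

The difference $\Tc-\omega\Phi$ is supported where $h^2\lesssim K$. There $|\Tc|\lesssim K^2h\lesssim K^3/(1+h)$. We have thus proved the stated formula for $\d F$, with
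\[
\mathcal R=\mathcal R_0-F'(u)[\Dc u]-F'(u)[B(u,u)],
\]
where $\mathcal R_0$ is a cubic form whose symbol is $O(K^3/(1+h))$. The symbol of $F'(u)[\Dc u]$ is $O(K^{4/3+2\alpha}/(1+h))$. Lemma \ref{lem-count}(2) bounds both terms by $C\|u\|_0\|u\|_{\alpha+23/24}^2$.

\textbf{Step 4: the quartic term.} Write $B=B(u,u)$. Since $2-4a\le2\alpha-1$,
\[
|F'(u)[B]|\lesssim\sum_\Hc\frac{K^{2\alpha-1}}{1+h}\,|\hat B(\xi_1)|\,|\hat u_2|\,|\hat u_3| .
\]
We use two bounds on $B$:
\begin{equation}\label{B}
|\hat B(\xi)|\lesssim|\xi|^{1-\alpha}\|u\|_0\|u\|_\alpha,\qquad\|B\|_{\alpha-3/2}\lesssim\|u\|_1\|u\|_\alpha .
\end{equation}
The first follows from the Cauchy--Schwarz inequality in $\widehat{u\otimes u}(\xi)$, since one of the two frequencies has length at least $|\xi|/2$. The second follows from the Sobolev product law $H^1\cdot H^\alpha\subset H^{\alpha-1/2}$, valid for $1\le\alpha<\frac32$. Below, $\KK$ and $\LL$ are dyadic, and $u_\KK$ is the part of $u$ with $|\xi|\sim\KK$.

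Consider first the triads with $L\ge K/10$. By the first bound in \eqref{B}, Lemma \ref{lem-count}(1) and Schur's test, their contribution is at most a multiple of
\[
\|u\|_0\|u\|_\alpha\sum_\KK\KK^{2\alpha-1}\KK^{1-\alpha}\KK^2\|u_\KK\|_0^2\lesssim\|u\|_0\|u\|_\alpha\|u\|_1\|u\|_{1+\alpha}.
\]

On the other triads $h=L$. Use Young's convolution inequality, with the lowest frequency in $\ell^1$, which costs a factor $\LL^{3/2}$. Their contribution is at most a multiple of
\[
\sum_{\LL\lesssim\KK}\KK^{2\alpha-1}\LL^{1/2}\big(\|u_\LL\|_0\|u_\KK\|_0\|B_\KK\|_0+\|B_\LL\|_0\|u_\KK\|_0^2\big).
\]
Since $\|B_\LL\|_0\lesssim\LL^{3/2-\alpha}\|B\|_{\alpha-3/2}$, summation in $\LL$ bounds this by a multiple of
\[
\|u\|_0\sum_\KK\KK^{2\alpha-1/2}\|u_\KK\|_0\|B_\KK\|_0+\|B\|_{\alpha-3/2}\sum_\KK\KK^{1+\alpha}\|u_\KK\|_0^2 .
\]
Both terms are $\lesssim\|u\|_0\|u\|_{1+\alpha}\|B\|_{\alpha-3/2}$. The second bound in \eqref{B} finishes the proof.
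\end{proof}

\subsection{Proof of Theorem \ref{thm-NS}}
The theorem is the case $\alpha=1$, $\mu=0$ of Proposition \ref{prop-diss}, which we now prove.

\begin{proof}[Proof of Proposition \ref{prop-diss}]
We are in case (iii), so Proposition \ref{prop-local} applies. Since $q$ is finite and $u\in L^2_{\rm loc}([0,\tau);H^{n+\alpha})$, the quantity \eqref{abs} is locally integrable for $w=|\xi|^{-2n}$ and for $w=|\xi|^{2-2n}$. From \eqref{balance}, \eqref{comm} and $2a<\alpha$ we obtain
\begin{align}
\d\|u\|_0^2+\mu_0\|u\|_\alpha^2\,\d t&\le C\|u\|_0^2\,\d t+\d M,\label{L2}\\
\d\|u\|_1^2+\mu_0\|u\|_{1+\alpha}^2\,\d t&\le\big[C\|u\|_1^2-2\<B(u,u),u\>_1\big]\d t+\d M.\label{H1}
\end{align}
By \eqref{L2} and \eqref{gronwall}, there is $A_1$ such that, with probability at least $1-\epsilon/2$, the process $\|u(t)\|_0^2+\int_0^t\|u\|_\alpha^2$ stays below $A_1$ on $[0,T\wedge\tau)$. We work up to the first time at which it reaches $A_1$.

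If $\alpha\ge\frac54$, let $Y=1+\|u\|_1^2$. Lemma \ref{lem-nonlin} gives
\[
|\<B(u,u),u\>_1|\lesssim\|u\|_\alpha\|u\|_1\|u\|_{1+\alpha}.
\]
If $\alpha<\frac54$, let $Y=\|u\|_1^2+F(u)+A_2$. By Lemma \ref{lem-cubic} and interpolation, we can choose $A_2=A_2(A_1)$ so that $Y\sim1+\|u\|_1^2$. In $\d Y$ the term $\<B(u,u),u\>_1$ then cancels.

In both cases, \eqref{H1}, interpolation and Young's inequality yield
\[
\d Y\le C_{A_1}\big(1+\|u\|_\alpha^2\big)Y\,\d t+\d M .
\]
By \eqref{gronwall} there is $A_3$ such that $\sup_{t<T\wedge\tau}\|u\|_1\le A_3$ with probability at least $1-\epsilon$. On that event \eqref{top2} bounds $\|u\|_n$ by a constant $A$, and so $\tau>T$. As $T$ and $\epsilon$ are arbitrary, $\tau=\infty$ almost surely.
\end{proof}

\section{No blow-up for Euler equations}\label{sec-Euler}

We now allow $\kappa=0$, so all dissipation has to come from the noise.

\begin{theorem}\label{thm-Euler}
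Let $\nu>0$ and $a\ge\frac16$. If $a\ge1$, assume also $n<2a+\frac32$. There is a spectrum $q$ with $|q|=\nu$ such that, for every $\kappa\ge0$ and every $u_0\in H^n$, equation \eqref{fluid} has a unique maximal strong solution, and $\tau=\infty$ almost surely.

If $a\ge\frac58$ and $n<2a+\frac32$, one may take $q=\nu q^N$ for any sufficiently large $N$.
\end{theorem}

\subsection{Scaling limit for the tail of the noise}
In this subsection we assume
\begin{equation}\label{range}
\tfrac16\le a<1,\qquad n>s_* .
\end{equation}
Fix $\delta$ as in case (ii), and put $\nu_i=\nu\delta(1-\delta)^{i-1}$. Fix $j\ge2$ and $N_1,\dots,N_{j-1}$. For any continuation of this sequence with $N_{i+1}\ge4N_i$, write
\[
q=\bar q+\tilde q,\qquad\bar q=\sum_{i<j}\nu_iq^{N_i},\qquad\tilde q=\sum_{i\ge j}\nu_iq^{N_i},\qquad\mu=\frac15\sum_{i\ge j}\nu_i .
\]
Let $(u,\tau)$ solve \eqref{fluid} with spectrum $q$. Let $\bar u$ solve \eqref{ito} with spectrum $\bar q$ and $\Dc=\kappa\Lambda^2+\mu\Lambda^{2+2a}$, with the same datum and the same Brownian motions for the fields of $\bar q$. Proposition \ref{prop-diss} applies to $\bar u$ with $\alpha=1+a$, since $2\alpha+4a=2+6a\ge3$. So $\bar u$ is global. Its law does not depend on $N_j,N_{j+1},\dots$

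\begin{lemma}\label{lem-limit}
Given $A\ge R>0$ and $T,\epsilon>0$, there is $N$ with the following property. If $N_j\ge N$, then for all $\kappa\ge0$ and $\|u_0\|_n\le R$,
\[
\Pb(\tau\le T)\le\epsilon+\Pb\Big(\sup_{t\le T}\|\bar u(t)\|_n>A\Big).
\]
\end{lemma}
\begin{proof}
Bars and tildes refer to $\bar q$ and $\tilde q$. The difference $z=u-\bar u$ satisfies
\begin{align*}
&\d z+\big(B(u,z)+B(z,\bar u)+\Dc z+\tfrac12\bar\Gamma z\big)\d t\\
&\qquad=\sum_{\bar\sigma}\Lc_{\bar\sigma}z\,\d W^{\bar\sigma}+\big(\mu\Lambda^{2+2a}-\tfrac12\tilde\Gamma\big)u\,\d t+\sum_{\tilde\sigma}\Lc_{\tilde\sigma}u\,\d W^{\tilde\sigma}.
\end{align*}
Since $n>s_*$, the computation \eqref{balance} is valid for $w=|\xi|^{-2n}$. By \eqref{comm} and $a<1$, we have $\bar Gw-2\Dc w\le Cw$ with $C$ independent of $\kappa$. Also $\<B(u,z),z\>_0=0$. Using \eqref{QV} for the last sum, we get
\begin{equation}\label{diff}
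\d\|z\|_0^2\le\big[C(1+\|\bar u\|_n)\|z\|_0^2+\epsilon'(\|u\|_n+\|\bar u\|_n)^2\big]\d t+\d M,
\end{equation}
where
\[
\epsilon'=\sup_\xi|\xi|^{-2n}\big|2\mu|\xi|^{2+2a}-\tilde\Gamma(\xi)\big|+\sup_\xi\sum_\eta\tilde\Theta(\xi,\eta)|\eta|^{-2n}.
\]

We claim that $\epsilon'\to0$ as $N_j\to\infty$, uniformly in the later $N_i$. In the first supremum, each term tends to zero by Lemma \ref{lem-Gamma}, and is $O(|\xi|^{2s_*-2n})$ by \eqref{rate}. For the second, note that $\tilde q_k|k|^{2a}\lesssim\nu N_j^{-3}$. Splitting the sum at $|\eta|=J$ and using \eqref{rate}, we bound it by
\[
C\nu\big(N_j^{-3}J^3+J^{2s_*-2n}\big)
\]
for every $J\ge1$. This proves the claim.

Define
\[
\rho=T\wedge\inf\{t:\|\bar u(t)\|_n>A\}\wedge\inf\{t<\tau:I(t)\ge AT+1\},
\]
where $I$ refers to $u$. Then $\rho<\tau$. On $[0,\rho]$ we have $\|\bar u\|_n\le A$ and, by \eqref{top}, $\|u\|_n\le Re^{C_0(AT+1)}$. Gr\"onwall's lemma in \eqref{diff} gives
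\[
\sup_{t\le T}\E\|z(t\wedge\rho)\|_0^2\le C_{A,R,T}\,\epsilon' .
\]
Interpolating between $H^0$ and $H^n$, we obtain $\E\int_0^\rho\|z\|_r\,\d t\le\epsilon$ for $N_j$ large.

On the event $\{\tau\le T,\ \sup_{t\le T}\|\bar u\|_n\le A\}$ we have $I(\rho)=AT+1$, and hence $\int_0^\rho\|z\|_r\,\d t\ge1$. Markov's inequality concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{thm-Euler}}
\begin{proof}
\textbf{Part 1: $a\ge\frac58$ and $n<2a+\frac32$.} Take $q=\nu q^N$, with $N$ so large that Lemma \ref{lem-super} holds for $s=\frac12$, $s=s_*$ and $s=n$. Constants may depend on $\nu$ and $N$.

Apply Lemma \ref{lem-slow} with $w=|\xi|^{-2n}$. The nonlinear term vanishes, and Lemma \ref{lem-super}(2) gives
\[
\d\|u\|_0^2+c\|u\|_{2a}^2\,\d t\le C\|u\|_0^2\,\d t+\d M .
\]
Since $2a\ge\frac54$, \eqref{gronwall} shows that $\int_0^{T\wedge\tau}\|u\|_{5/4}^2\,\d t<\infty$ almost surely, for every $T$.

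Next take the weight $w$ of Lemma \ref{lem-super}(1) with $s=\frac12$. Put $V=\Ec_w(u)$ and $D=\Ec_{m_Nw}(u)$. As $m_N\gtrsim|\xi|^{5/2}$, Lemma \ref{lem-nonlin} gives $|(B(u,u),u)_w|\lesssim\|u\|_{5/4}V^{1/2}D^{1/2}$. By Lemma \ref{lem-slow} and Young's inequality,
\[
\d V+cD\,\d t\le C\|u\|_{5/4}^2V\,\d t+\d M .
\]
Thus $\int_0^{T\wedge\tau}D\,\d t<\infty$ almost surely. Since $D\gtrsim\|u\|_n^2$, we get $I(T\wedge\tau)<\infty$, and so $\tau>T$.

\textbf{Part 2: the remaining cases.} Now $a<1$, and either $a<\frac58$ or $n\ge2a+\frac32$. In both cases \eqref{range} holds. We construct $q=\sum_i\nu_iq^{N_i}$ by induction, starting from $N_1=1$.

Suppose $N_1,\dots,N_{j-1}$ have been chosen. For $0\le\kappa\le j$, the equation for $\bar u$ satisfies the assumptions of Proposition \ref{prop-diss} with a common $\mu_0$. So there is $A_j\ge j$ such that
\[
\Pb\Big(\sup_{t\le j}\|\bar u(t)\|_n>A_j\Big)\le\frac1j\qquad\text{for }\kappa\le j,\ \|u_0\|_n\le j .
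\]
Choose $N_j\ge4N_{j-1}$ by Lemma \ref{lem-limit}, with $A=A_j$, $R=T=j$ and $\epsilon=1/j$. Whatever the later choices are, the final spectrum satisfies
\[
\Pb(\tau\le j)\le\frac2j\qquad\text{for }\kappa\le j,\ \|u_0\|_n\le j .
\]
For fixed $\kappa$ and $u_0$, let $j\to\infty$. This gives $\Pb(\tau<\infty)=0$.
\end{proof}

\section{Global solutions in the whole range of $a$}\label{sec-hp}

In this section no scaling limit is taken. The weighted estimates are applied directly on the whole time axis.

\begin{theorem}\label{thm-hp}
For the following spectra, equation \eqref{fluid} has a unique maximal strong solution for every $\kappa\ge0$ and $u_0\in H^n$.
\begin{itemize}
\item[(1)] Let $a\ge-1$. There are a constant $C$ and a spectrum $q$ with $|q|=1$, finite if $a\ge0$, such that for every $\nu>0$ and $\kappa\ge0$ the solution with spectrum $\nu q$ satisfies
\[
\Pb(\tau<\infty)\le C\|u_0\|_n/\nu .
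\]
\item[(2)] Let $a\ge\frac14$ and $\nu,R,\epsilon>0$. For all sufficiently large $N$, the solution with spectrum $\nu q^N$ satisfies $\Pb(\tau<\infty)\le\epsilon$ for every $\kappa\ge0$ and $\|u_0\|_n\le R$.
\end{itemize}
\end{theorem}

\begin{proof}[Proof of (1)]
Put $\beta=n-r\in(0,\frac12)$ and $\theta=\beta/4$. If $a\ge0$, take $q=q^N$ with $N$ large and fixed. If $a<0$, take a lacunary spectrum with $\delta$ small. Then \eqref{U} and \eqref{wstar} hold. Lemma \ref{lem-super} or \ref{lem-lac}, with $s=\frac12$, gives a weight $w\sim|\xi|^{-1}$ such that, for the spectrum $\nu q$,
\[
Gw\le-c\nu|\xi|^{-2\theta}w .
\]
Let $V=\Ec_w(u)\sim\|u\|_{n-1/2}^2$. By Lemmas \ref{lem-slow} and \ref{lem-nonlin},
\[
\d V+c\nu\|u\|_{n-1/2-\theta}^2\,\d t\le C_1\|u\|_rV\,\d t+\d M,
\]
with constants independent of $\nu$ and $\kappa$.

We may assume $R:=\|u_0\|_n>0$. Let $\rho=\tau\wedge\inf\{t<\tau:I(t)\ge1\}$. Before $\rho$ we have $\|u\|_n\le e^{C_0}R$. Interpolation then gives
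\[
\|u\|_{n-1/2-\theta}^2\gtrsim R^{-4\theta}V^{1+2\theta},\qquad\|u\|_r\lesssim R^{1-2\beta}V^\beta .
\]
Apply It\^o's formula to $(\epsilon+e^{-C_1I}V)^{\beta/2}$. The second-order term is nonpositive, by concavity. Taking expectations and letting $\epsilon\to0$, we find
\[
\nu R^{-4\theta}\,\E\int_0^\rho V^{\beta/2+2\theta}\,\d t\lesssim R^\beta,\qquad\text{that is,}\qquad\E\int_0^\rho V^\beta\,\d t\lesssim\frac{R^{2\beta}}\nu .
\]
Hence $\E I(\rho)\lesssim R/\nu$. Since $I(\rho)=1$ on $\{\tau<\infty\}$, the claim follows.
\end{proof}

\begin{proof}[Proof of (2)]
Constants may now depend on $\nu$, but not on $N$, $\kappa$ or $u_0$. Take $N$ as in case (i), and let $w$ be the weight of Lemma \ref{lem-super}(1) with $s=\frac12$. Put
\[
V=\Ec_w(u),\qquad D=\Ec_{m_Nw}(u),\qquad D_0=\sum_{|\xi|\le N/4}|\xi|^{5/2}|\hat u(\xi)|^2 .
\]
Since $a\ge\frac14$,
\[
m_N\ge m_Nw\gtrsim\min\{|\xi|,N\}^{2+2a}\ge\min\{|\xi|,N\}^{5/2}.
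\]
In particular $V\le\|u\|_n^2\lesssim D$. In the notation of Lemma \ref{lem-nonlin},
\[
\Sigma_u(K)\lesssim\min\{K,N\}^{5/4}D_0^{1/2}+\mathbf 1_{\{K>N/4\}}\|u\|_n .
\]
Therefore
\[
|(B(u,u),u)_w|\lesssim D_0^{1/2}V^{1/2}D^{1/2}+N^{-5/2}\|u\|_nD .
\]
By Lemma \ref{lem-slow}, there are $\gamma,c_1,C_1>0$ such that
\begin{equation}\label{V}
\d V+\gamma(V+D)\,\d t\le C_1D_0V\,\d t+\d M\qquad\text{as long as }\|u\|_n\le c_1N^{5/2}.
\end{equation}
The same lemma shows that $\E\int_0^{\tau_l}D\,\d t<\infty$ for every $l$.

We control $D_0$ by the kinetic energy. Apply Lemma \ref{lem-shell} with $s=n$. As $n>\frac52$, the bound in its middle case is $O(N^{2a-3})$, and $|\xi|^{-2n}\lesssim N^{-5}w$ for $|\xi|\ge4N$. Hence
\[
G^N|\xi|^{-2n}\le-c|\xi|^{5/2-2n}\mathbf 1_{\{|\xi|\le N/4\}}+CN^{-5}m_Nw .
\]
Lemma \ref{lem-slow} now gives
\begin{equation}\label{E}
\d\|u\|_0^2+cD_0\,\d t\le CN^{-5}D\,\d t+\d M .
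\end{equation}

Given $A,A'>0$, let $\rho$ be the first time at which $\int_0^tD_0=A$ or $I(t)=A'$. Put $\rho=\tau$ if there is no such time. Assume $c_1N^{5/2}\ge Re^{C_0A'}$, so that \eqref{V} holds before $\rho$. Multiplying \eqref{V} by $\exp(\gamma t-C_1\int_0^tD_0)$ and taking expectations, we get
\[
\E\int_0^\rho e^{\gamma t}D\,\d t\lesssim e^{C_1A}R^2 .
\]
By the Cauchy--Schwarz inequality and by \eqref{E}, respectively,
\[
\E I(\rho)\lesssim e^{C_1A/2}R,\qquad\E\int_0^\rho D_0\,\d t\lesssim R^2\big(1+N^{-5}e^{C_1A}\big).
\]
On $\{\tau<\infty\}$ one of the two levels is reached. So
\[
\Pb(\tau<\infty)\lesssim\frac{R^2(1+N^{-5}e^{C_1A})}A+\frac{e^{C_1A/2}R}{A'}.
\]
Choose first $A$, then $A'$, and finally $N$ large.
\end{proof}

\appendix

\section{Estimates for the nonlinear term}

Put $\Sigma_u(K)=\sum_{|\eta|\le K}|\eta||\hat u(\eta)|$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{Sigma}
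\Sigma_u(K)\lesssim\min\big\{\|u\|_r,\ K^{5/4}\|u\|_{5/4},\ K^{3/2}\|u\|_1\big\}.
\end{equation}

\begin{lemma}\label{lem-nonlin}
Suppose $W=|\xi|^{2n}w$ is positive and radial, with $0\le\xi\cdot\nabla W\le2nW$. Let $u\in H^n$ and $w\lesssim|\xi|^{-1}$, or let $u$ be a trigonometric polynomial. Then
\[
|(B(u,u),u)_w|\le C_n\sum_\xi\Sigma_u(|\xi|)\,W(\xi)\,|\hat u(\xi)|^2,
\]
where $\Sigma_u$ obeys \eqref{Sigma}.
\end{lemma}
\begin{proof}
On $\Hc$ we have $\hat u_1\cdot\xi_2=-\hat u_1\cdot\xi_3$. Exchanging the indices $2$ and $3$ in the absolutely convergent Fourier expansion gives
\begin{equation}\label{sym}
(B(u,u),u)_w=\frac i2\sum_\Hc(\hat u_1\cdot\xi_2)(\hat u_2\cdot\hat u_3)\big(W(\xi_3)-W(\xi_2)\big).
\end{equation}
Here $|\hat u_1\cdot\xi_2|\le|\hat u_1|\min\{|\xi_2|,|\xi_3|\}$. If $\xi_1$ is the shortest vector, apply the mean value theorem to $W$. In every case the summand is at most
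\[
C_n\min_i|\xi_i|\,\max_iW(\xi_i)\,|\hat u_1||\hat u_2||\hat u_3| .
\]
Relabel the triad so that $\xi_1$ is shortest. Then $\max_iW(\xi_i)\sim W(\xi_2)\sim W(\xi_3)$. It remains to use $2|\hat u_2||\hat u_3|\le|\hat u_2|^2+|\hat u_3|^2$ and to sum over $\xi_1$.
\end{proof}

\begin{lemma}\label{lem-count}
Let $K$ and $h$ be as in \eqref{Kh}, and let $\KK\ge1$ be dyadic.
\begin{itemize}
\item[(1)] Fix $\xi_1$ with $|\xi_1|\sim\KK$. Summing over the lattice triads with first entry $\xi_1$ and $K\sim\KK$,
\[
\sum(1+h)^{-1}\lesssim\KK^2,\qquad\sum(1+h)^{-2}\lesssim\KK\log(2\KK).
\]
\item[(2)] If $2m>\gamma+\frac12$, then
\[
\sum_\Hc\frac{K^\gamma}{1+h}|\hat u_1||\hat u_2||\hat u_3|\lesssim\|u\|_0\|u\|_m^2 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
We claim that for $H\ge1$ the number of triads in (1) with $h\le H$ is $O(H^2\KK)$. This is clear if $H\gtrsim\KK$, so let $H$ be a small fraction of $\KK$. If $L\le H$, then $\xi_2$ or $\xi_3$ lies in a ball of radius $H$, which gives $O(H^3)$ triads. Otherwise both $|\xi_3|$ and $|\xi_1+\xi_3|$ equal $|\xi_1|+O(H)$. The component of $\xi_3$ along $\xi_1$ is then $-\frac12|\xi_1|+O(H)$, and its transverse component has length $\frac{\sqrt3}2|\xi_1|+O(H)$. So $\xi_3$ lies within $O(H)$ of a circle of radius $\sim\KK$, and the claim follows. Summation over dyadic $H$ proves (1).

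For (2), we may assume by symmetry that $|\xi_1|\sim|\xi_2|\sim K$. On the region $K\sim\KK$, apply the Cauchy--Schwarz inequality first in $\xi_3$ and then in $\xi_1$. By (1), the sum over this region is at most
\[
C\KK^\gamma\big(\KK\log(2\KK)\big)^{1/2}\|u\|_0\|u_\KK\|_0^2 .
\]
Now sum over $\KK$.
\end{proof}

\section{Proof of Proposition \ref{prop-local}}\label{app-local}

\textbf{Pathwise uniqueness.} Let $u^1,u^2$ be solutions with the same datum, both bounded by $A$ in $H^n$ up to a bounded stopping time. Put $z=u^1-u^2$ and $m=n-s_*\le n-1$. Identity \eqref{balance} with $w=|\xi|^{-2s_*}$, together with \eqref{U}, gives
\[
\d\|z\|_m^2+c\|z\|_{m+2a}^2\,\d t\le\big[C\|z\|_m^2-2\<B(u^1,z)+B(z,u^2),z\>_m\big]\d t+\d M .
\]
If $m\ge0$, we use the classical commutator and product estimates
\[
|\<B(u^1,z),z\>_m|\lesssim\|u^1\|_n\|z\|_m^2,\qquad\|B(z,u^2)\|_m\lesssim\|u^2\|_n\|z\|_m,
\]
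which hold for $n>\frac52$ and $0\le m\le n-1$.

If $m<0$, then $a>0$ and $m+2a=n-1>1$. The nonlinear term is at most
\[
2\|B(u^1,z)+B(z,u^2)\|_{-1}\|z\|_{2m+1}\le CA\|z\|_0\|z\|_1\le c\|z\|_{n-1}^2+C_A\|z\|_m^2 .
\]
In both cases $\d\|z\|_m^2\le C_A\|z\|_m^2\,\d t+\d M$, and so $z=0$.

\textbf{Existence for a short time.} Let $\pi_J$ be the projection onto the modes $|\xi|\le J$. Consider the finite-dimensional system
\[
\d u^J+\big(\pi_JB(u^J,u^J)+\Dc u^J+\tfrac12\Gamma u^J\big)\d t=\sum_\sigma\pi_J\Lc_\sigma u^J\,\d W^\sigma,\qquad u^J(0)=\pi_Ju_0 .
\]
By skew-symmetry, $\|u^J\|_n^2$ has no martingale part. By \eqref{QV},
\[
\sum_\sigma\|\pi_J\Lc_\sigma u^J\|_n^2\le\<\Gamma u^J,u^J\>_n .
\]
Lemma \ref{lem-nonlin} with $w=1$ therefore gives, pathwise,
\begin{equation}\label{gal}
\frac{\d}{\d t}\|u^J\|_n^2+2\<\Dc u^J,u^J\>_n\le C\sum_\xi\Sigma_{u^J}(|\xi|)|\xi|^{2n}|\widehat{u^J}(\xi)|^2\le2C_0\|u^J\|_r\|u^J\|_n^2 .
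\end{equation}
Thus $u^J$ satisfies \eqref{top}. If $\|u_0\|_n\le A$, then $\|u^J\|_n\le2A$ on $[0,T_0]$, where $T_0=1/(2C_0A)$.

If $\Dc(\xi)\ge\mu_0|\xi|^{2\alpha}$ with $\alpha\ge1$, then \eqref{gal} also bounds $u^J$ in $L^2(0,T_0;H^{n+\alpha})$. By \eqref{Sigma}, the middle term of \eqref{gal} is at most
\[
C\|u^J\|_1\|u^J\|_{n+3/4}^2\le\mu_0\|u^J\|_{n+1}^2+C_{\mu_0}\|u^J\|_1^4\|u^J\|_n^2 .
\]
So $u^J$ satisfies \eqref{top2} as well.

By \eqref{rate} and \eqref{QV}, the drift and the diffusion coefficient of each Fourier mode are bounded uniformly in $J$. Together with the $H^n$ bound, this makes the laws of $u^J$ tight in $C([0,T_0];H^r)$. Every limit point solves \eqref{ito}. Indeed, the nonlinear term is continuous on $H^r$. The noise coefficients of each mode converge in $\ell^2$ by \eqref{QV} and dominated convergence, since $\sum_\xi\Theta(\xi,\eta)<\infty$.

We now use the criterion of Gy\"ongy and Krylov \cite[Lemma 1.1]{GK96}. It states that random elements of a Polish space converge in probability if every pair of subsequences has a further subsequence whose joint laws converge to a measure on the diagonal. Pathwise uniqueness verifies this condition. So $u^J$ converges in probability in $C([0,T_0];H^r)$ to a strong solution. The bounds above pass to the limit by lower semicontinuity.

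\textbf{Continuation.} The same construction works from a bounded stopping time, with a datum that is measurable at that time and bounded in $H^n$. Start from $\tau_0=0$. On the event $\{j-1\le\|u(\tau_l)\|_n<j\}$, continue the solution up to $\tau_{l+1}=\tau_l+1/(2C_0j)$. Let $\tau=\lim_l\tau_l$.

The bounds \eqref{top} and \eqref{top2} are multiplicative over successive intervals, so they hold on $[0,\tau)$. If $\tau<\infty$, the steps tend to zero, and hence $\|u(\tau_l)\|_n\to\infty$. Any other strong solution agrees with $u$ as long as both exist. Being locally bounded in $H^n$, it cannot continue past $\tau$. \qed

\end{document}
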